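\documentclass[aps,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\def\eq#1{Eq.~(\ref{#1})}
\def\M{\mathcal{M}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\begin{document}

\title{Nonradiating oscillations of an attractive impurity in a one-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent mean-field simulations have shown that a heavy attractive impurity in a one-dimensional Bose gas can trap a density depletion and oscillate with it for a long but finite time. We solve exactly the problem of small oscillations of an impurity at the node of a black soliton, for arbitrary mass and attraction. One algebraic equation gives the frequency, the growth rate due to sound emission, and the threshold mass for oscillations. The emission vanishes identically when $M+m=2m|G|/g$ and the attraction exceeds a threshold, where $M$ and $m$ are the impurity and boson masses, and $G$ and $g$ are the impurity-boson and boson-boson couplings. The oscillation is then a bound state in the phonon continuum, with an infinite lifetime in the linear theory. We show that no other stationary state of the model has an undamped localized mode in which the impurity moves. At a small finite amplitude the lifetime is limited by the second harmonic. It is inversely proportional to the squared amplitude, with a coefficient that we find in closed form.
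\end{abstract}

\maketitle

\section{Introduction}

A particle that changes its velocity inside a superfluid emits sound. The phonon spectrum has no gap, so an internal oscillation of a dressed impurity can radiate at any frequency and is expected to be transient. This is the case for the quantum flutter of an impurity in a strongly interacting one-dimensional (1d) gas \cite{flutter}, and for the damped oscillations of a repulsive impurity in a weakly interacting one \cite{repulsive}.

Majumdar and Petkovi\'c \cite{MP} found numerically a much more persistent motion for attractive coupling. A fast heavy impurity creates a depletion, keeps it, and oscillates with it for many periods, until the depletion escapes as two solitons. They associated this regime with masses near or above the critical mass $M_c$ of the ground-state dispersion, and observed that its lifetime grows with the attraction. Later work has addressed a driven impurity \cite{driven} and damped oscillations in three dimensions, where the frequency and the damping were obtained from fits \cite{Wysocki}. To our knowledge, no expression for the frequency, the lifetime, or the threshold of the oscillations of Ref.~\cite{MP} is available.

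The closest analytic results concern a dark soliton in a static potential. Such a soliton has a negative mass, and radiation increases the amplitude of its oscillations \cite{BuschAnglin}. Pelinovsky and Kevrekidis \cite{PK} showed that a black soliton pinned by a weak potential is generically unstable, at the minima of its effective potential as well as at the maxima. Black solitons at a static contact potential were studied in Ref.~\cite{ILR}.

In this work, we include the recoil of the impurity and allow any coupling strength. We find that the radiative instability disappears on a half-line in the plane of coupling and mass. There the oscillation is a bound state in the continuum \cite{BIC}, and its lifetime can be made arbitrarily long at a fixed, moderate coupling by lowering the amplitude.

Section \ref{sec:model} defines the model, and Sec.~\ref{sec:waves} collects its stationary states and their linear waves. We determine the spectrum of small oscillations in Sec.~\ref{sec:small}. The nonradiating mode, its excitation by a quench, and its uniqueness are the subject of Sec.~\ref{sec:bic}. All of these results are exact within linearized mean-field theory. Section \ref{sec:lifetime} treats finite amplitudes by perturbation theory, and Sec.~\ref{sec:conclusions} summarizes. Identities for the linear waves are derived in Appendix \ref{app}.

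\section{Model\label{sec:model}}

The bosons have mean density $n_0$, sound velocity $v=\sqrt{gn_0/m}$, healing length $\xi=\hbar/mv$, and a small interaction parameter $\gamma=mg/\hbar^2n_0$. The impurity coupling is $G=\hbar v\tilde G<0$. In the frame of the impurity, the equations of Ref.~\cite{MP} at total momentum $p$ are
\begin{align}
i\hbar\partial_t\Psi_0=\Big[-\frac{\hbar^2r^2}{2m}\partial_x^2+g|\Psi_0|^2+G\delta(x)+i\hbar V\partial_x\Big]\Psi_0,\qquad
MV=p+i\hbar\int dx\,\Psi_0^*\partial_x\Psi_0 ,
\end{align}
where $r=\sqrt{1+m/M}$. The alternative equation of motion considered there has $r=1$. Our analysis covers both.

We work on the infinite line and measure lengths in $r\xi$, times in $\hbar/gn_0$, and velocities in $rv$. We normalize the field to unit density, remove the phase due to the chemical potential, and return to the laboratory frame, where the impurity is at $X(t)$. Differentiating the expression for $V=\dot X$ gives Newton's law, and we obtain
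\begin{align}
i\partial_t\psi=-\tfrac12\partial_x^2\psi+(\rho-1)\psi-\eta\,\delta(x-X)\psi,\qquad
\M\ddot X=\frac\eta2\left[\partial_x\rho(X^+)+\partial_x\rho(X^-)\right],
\label{eom}
\end{align}
with $\rho=|\psi|^2$. Only two parameters remain,
\begin{align}
\eta=\frac{|\tilde G|}{r},\qquad \M=r\sqrt\gamma\,\frac Mm .
\end{align}
The conserved energy is
\begin{align}
E=\tfrac12\M V^2+\tfrac12\int dx\left[|\partial_x\psi|^2+(\rho-1)^2\right]-\eta\rho(X),
\label{energy}
\end{align}
and the energy flux away from the impurity is $-\Re(\partial_t\psi^*\partial_x\psi)$.

\section{Stationary states and linear waves\label{sec:waves}}

Consider a stationary state of velocity $|V|<1$ in its own frame \cite{Hakim,MP}. On each side of the impurity, up to a constant phase,
\begin{align}
\psi=T(x)+iV,\qquad T'=S\equiv1-\rho,\qquad T(-x)=-T(x).
\label{stat}
\end{align}
For $x>0$, $T=b\tanh(bx+x_0)$ or $T=b\coth(bx+x_0)$, with $b=\sqrt{1-V^2}$. The value $T_0=T(0^+)>-b$ is fixed by the contact potential,
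\begin{align}
T_0S(0)=-\eta\rho(0).
\label{jump}
\end{align}
The solution with $T_0>b$ is the attractive polaron. The solution $V=T_0=0$ is the black soliton $\psi=\tanh x$ with the impurity at its node. It exists for all $\eta$ and $\M$, and it is the state about which we expand in most of this paper.

We write a perturbation as $u+iw$, with $u=\Re(Ue^{\lambda t})$ and $w=\Re(We^{\lambda t})$. Away from the impurity, the linear waves are the known ones of a dark soliton \cite{Bilas,Walczak}. We use them in the form
\begin{align}
U=(d^2-Y^2)e^{-2sx},\qquad W=2dYe^{-2sx},\qquad Y=T+s,\qquad d=c-V,
\label{waves}
\end{align}
where
\begin{align}
s^2+c^2=1,\qquad\lambda=2sd .
\label{disp}
\end{align}
They are verified in Appendix \ref{app}. For a given $\lambda$, \eq{disp} has four solutions. When these are distinct, the corresponding waves span all solutions of the linearized equation.

\section{Small oscillations\label{sec:small}}

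\subsection{Characteristic equation}

For the black soliton, odd $u$ and $w$ vanish at the origin. They do not couple to the impurity and are the stable perturbations of a free soliton. For even $u$ and $w$, the field at the impurity is $\psi(X)=\Xi+iw(0)$, where $\Xi=X+u(0)$. Equation (\ref{eom}) then gives
\begin{align}
u'(0^+)=-\eta\,\Xi,\qquad w'(0^+)=-\eta\,w(0),\qquad\M\ddot X=2\eta\,\Xi .
\label{bc}
\end{align}

Let $\Re\lambda>0$. Two roots $s_{1,2}$ of $4s^2(1-s^2)=\lambda^2$ have a positive real part. They obey $s_1^2+s_2^2=1$ and $2s_1s_2=\lambda$, where the sign follows by continuity from $0<\lambda<1$. Hence $d_1=s_2$, $d_2=s_1$, and
\begin{align}
z\equiv s_1+s_2=\sqrt{1+\lambda},\qquad D\equiv s_2^2-s_1^2=z(s_2-s_1),\qquad D^2=1-\lambda^2 .
\end{align}
At $x=0^+$ the two decaying waves have
\begin{align}
(U,U',W,W')_1=(D,-2\lambda s_2,\lambda,2s_2D),\qquad (U,U',W,W')_2=(-D,-2\lambda s_1,\lambda,-2s_1D).
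\end{align}
The condition on $w$ in \eq{bc} selects the combination with coefficients $2s_1D-\eta\lambda$ and $2s_2D+\eta\lambda$. After division by $-2D/z$, it has
\begin{align}
U(0)=1-\lambda^2+\eta\lambda z,\qquad U'(0^+)=\lambda^2(2z-\eta).
\end{align}
The division also takes care of the point $\lambda=1$, where the two waves coincide. The condition on $u$ now gives $\Xi=\lambda^2X/H(\lambda)$, with
\begin{align}
H(\lambda)=\lambda^2+\eta\,\frac{1-\lambda^2+\eta\lambda z}{2z-\eta}.
\label{H}
\end{align}
Newton's law becomes the characteristic equation
\begin{align}
H(\lambda)=\frac{2\eta}{\M},
\label{char}
\end{align}
which is a quintic in $z$. A root $\lambda=\Gamma+i\omega$ gives the growth rate $\Gamma$ and the frequency $\omega$ of the impurity velocity.

Two identities control the roots. For $\lambda=i\omega$ with $\omega>0$, write
\begin{align}
z=s+iq,\qquad C=\sqrt{1+\omega^2}=2s^2-1=2q^2+1,\qquad\omega=2sq .
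\label{sq}
\end{align}
This $s>1$ is also the parameter of the only decaying wave (\ref{waves}) at frequency $\omega$, for which $d=iq$. We have $\Im[(C^2+i\eta\omega z)(2z^*-\eta)]=2\eta\omega C-2qC^2-\eta^2\omega s$, which is $-2q$ times a perfect square. Therefore
\begin{align}
\Im H(i\omega)=-\frac{2\eta q\,(C-\eta s)^2}{|2z-\eta|^2}\le0 .
\label{ImH}
\end{align}
Next, let
\begin{align}
R=\sqrt{\eta^2+8},\qquad s_\pm=\frac{\eta\pm R}{4},
\end{align}
so that $s_\pm$ are the roots of $2s^2-1=\eta s$. Using $s_++s_-=\eta/2$ and $s_+s_-=-1/2$, one checks by multiplying out that
\begin{align}
H(\lambda)-1=\frac{2z\,(z^2-2s_+z+\eta s_+)(z^2-2s_-z+\eta s_-)}{2z-\eta}.
\label{factor}
\end{align}
The right-hand side of \eq{ImH} vanishes only at $s=s_+$. Since $s>1$, this requires $\eta>1$. At that point $z^2-2s_+z+\eta s_+=0$, so $H=1$. Thus \eq{char} has a nonzero imaginary root if and only if
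\begin{align}
\M=2\eta,\qquad\eta>1 .
\label{line}
\end{align}

\subsection{Dependence on the mass and the coupling\label{sec:count}}

Away from the half-line (\ref{line}), we count the unstable roots by applying the argument principle to $H-2\eta/\M$ in the right half-plane. On a large semicircle $H\simeq\lambda^2$, and the argument increases by $2\pi$. From $\lambda=i\infty$ to $\lambda=0$ the function stays in the closed lower half-plane, by \eq{ImH}, and does not vanish. Its argument therefore increases by $\pi$ if $H(0)>2\eta/\M$ and by zero if $H(0)<2\eta/\M$. The negative imaginary axis contributes the same amount.

Here $H(0)=\eta/(2-\eta)$. For $\eta>2$ there is also one pole, at $z=\eta/2$, where the numerator in \eq{H} equals $z^4\neq0$. The case $\eta=2$ follows by continuity. We conclude that there is exactly one unstable root for $\M<4-2\eta$, and there are exactly two for $\M>4-2\eta$.

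It remains to decide when these roots are real. For $\lambda\ge0$,
\begin{align}
(2z-\eta)H=2\lambda^2z+\eta^2\lambda z-2\eta\lambda^2+\eta>0,
\end{align}
because the first two terms add up to at least $2\sqrt2\,\eta\lambda^{3/2}z$ and $z>\sqrt\lambda$. Hence $2\eta/H$ is continuous for $\lambda\geq0$ and tends to zero at infinity. We can thus define
\begin{align}
\M_*(\eta)=\max_{\lambda\ge0}\frac{2\eta}{H(\lambda)}\ \ge\ 4-2\eta .
\label{threshold}
\end{align}
For $\M<\M_*$ there is a positive root, so all unstable roots are real and the impurity leaves the node without oscillating. For $\M>\M_*$ there is no positive root, and the roots form a complex pair. Thus $\M_*$ is the exact threshold for small oscillations.

At weak coupling, $H\simeq\lambda^2+\eta/2-\eta\lambda/4$. For fixed $\M>4$ this gives
\begin{align}
\omega^2\simeq\eta\left(\frac12-\frac2\M\right),\qquad\Gamma\simeq\frac\eta8 .
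\end{align}
The threshold has a simple meaning in this limit. The impurity sits at a maximum of its potential energy, and the soliton has the mass $-4$. Their reduced mass is negative for $\M>4$, which turns the repulsion into a restoring force. The limit $\M\to\infty$ is the oscillatory instability of Ref.~\cite{PK}.

We now compare with Ref.~\cite{MP}, where $\gamma=0.1$. At $\tilde G=-0.8$, \eq{threshold} gives the threshold $M\approx7.4m$. For the initial velocity $2v$, oscillations were seen there at $M=8m$ and not at $M=7m$. The roots of \eq{char} are $\lambda\approx0.021\pm0.24i$ for $M=8m$ and $\lambda\approx0.024\pm0.37i$ for $M=9m$, so the frequency grows with the mass, as reported. The second root corresponds to a period of $17$, while the snapshots illustrating one period in Fig.~7 of Ref.~\cite{MP} extend from $t=5$ to $t=18.5$. The oscillations at $\tilde G=-2$ and $M=3m<M_c$ also lie above the threshold, with $\M\approx1.10$ and $\M_*\approx0.75$. These comparisons are only indicative, since the simulated amplitudes are not small. Oscillations seen slightly below the threshold are discussed in Sec.~\ref{sec:duffing}.

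\section{Nonradiating oscillations\label{sec:bic}}

\subsection{The mode and its frequency}

In the original variables, the half-line (\ref{line}) is
\begin{align}
\frac{M+m}{m}=\frac{2|G|}{g},\qquad|G|>\hbar v\sqrt{1+m/M}.
\label{magic}
\end{align}
For the alternative equation of motion it is $M/m=2|G|/g$ with $|G|>\hbar v$. The equality does not involve the density.

On this line, the roots of \eq{char} are the zeros of \eq{factor}. The factor containing $s_-$ has one zero with $\Re z>0$, namely $z=s_-+(1-s_-^2)^{1/2}<1$, which gives a negative $\lambda$. The factor containing $s_+$ gives $\lambda=\pm i\omega$, with
\begin{align}
\omega^2=\frac{\eta^2}{16}\left(\eta+\sqrt{\eta^2+8}\right)^2-1 .
\label{omega}
\end{align}
There is no unstable root. From now on, $s=s_+$, $q$, and $C=\eta s$ denote the quantities (\ref{sq}) at this frequency. The mode is
\begin{align}
u=-\varepsilon\,(q^2+Y^2)e^{-2s|x|}\cos\omega t,\qquad
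w=-2\varepsilon q\,Ye^{-2s|x|}\sin\omega t,\qquad
X=\frac\varepsilon C\cos\omega t,
\label{mode}
\end{align}
where $Y=s+\tanh|x|$. It can be checked directly against \eq{bc}. Indeed, $w'(0^+)/w(0)=-C/s=-\eta$, $\Xi=-\omega^2X$, and $u'(0^+)=(\varepsilon\omega^2/s)\cos\omega t=-\eta\Xi$. Newton's law then reduces to $\M=2\eta$. The mode is exponentially localized, although phonons of the same frequency and parity exist.

The radiation stays weak near the line. Equation (\ref{factor}) gives $H'(i\omega)=iqR$. A detuning $\nu=2\eta/\M-1$ therefore shifts the frequency by $-\nu/qR$. Since $d(C-\eta s)/d\omega=qR/2C$, the shifted frequency has $C-\eta s=-\nu/2C$. We insert this into \eq{ImH}, use $|2z-\eta|=\eta$ on the line, and solve $qR\,\Gamma+\Im H(i\omega)=0$. The result is
\begin{align}
\Gamma=\frac{(1-2\eta/\M)^2}{2\eta\,(1+\omega^2)\sqrt{\eta^2+8}}+O(\nu^3).
\label{Gamma}
\end{align}
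At a fixed mass $\M>2$, the growth time $1/\Gamma$ thus diverges at $\eta=\M/2$ and is finite again at stronger attraction. For small oscillations, the lifetime is not a monotonic function of the coupling.

\subsection{Post-quench dynamics}

The mode can be excited by a sudden quench. Take a black soliton at the origin and an impurity at rest at a small distance $X_0$, and switch on the coupling at $t=0$. Since $u=w=0$ initially, their Laplace transforms solve the problem of Sec.~\ref{sec:small}, and $\hat\Xi=\lambda^2\hat X/H$. Newton's law reads $\M(\lambda^2\hat X-\lambda X_0)=2\eta\hat\Xi$. On the line (\ref{line}) it gives
\begin{align}
\hat V(\lambda)=\lambda\hat X-X_0=\frac{X_0}{H(\lambda)-1}.
\end{align}
This function decays as $\lambda^{-2}$. By \eq{factor}, its singularities are the poles at $\pm i\omega$, a pole at $-\beta$ with $\beta=\sqrt{4s^2-1}/2s^2<1$, and the cut $\lambda\le-1$. Shifting the inversion contour to the left, we find
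\begin{align}
V(t)=\frac{2X_0}{q\sqrt{\eta^2+8}}\,\sin\omega t+O(X_0e^{-\beta t}).
\end{align}
To first order in $X_0$, the impurity velocity oscillates forever with a constant amplitude.

\subsection{Other stationary states}

We now show that \eq{mode} is the only undamped localized mode in which the impurity moves, among all the states (\ref{stat}) and for all $\eta$ and $\M$. By such a mode we mean a decaying solution with $\lambda=i\omega\neq0$ and a nonzero displacement of the impurity. The black soliton was settled above.

The other states with $V=0$ are real and even, so the impurity moves only in odd perturbations. Continuity of $\Im\psi$ then requires $W(0^+)=0$. For the decaying wave, $W(0^+)=2iq(T_0+s)$ is nonzero, because $s>1$ and $T_0>-1$. Thus no such mode exists.

Let $V\neq0$. Equation (\ref{disp}) becomes
\begin{align}
(c^2-1)(c-V)^2=\omega^2/4 .
\label{quartic}
\end{align}
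It has exactly two real roots, which describe propagating waves. The other two roots, $c$ and $c^*$, give one wave decaying to the right and one decaying to the left. A localized mode consists of one such wave on each side.

Denote by $\delta\rho$, $\delta\Theta$, and $\delta j$ the perturbations of the density, the phase, and the current. The phase and the current are continuous at the impurity, and the jump of $(\ln\rho)'$ is the constant $-4\eta$. In the stationary state, $\Theta'$, $j'$, and $(\ln\rho)''$ have no jump. The displacement of the impurity therefore drops out of these three conditions, and
\begin{align}
\delta\Theta,\qquad\delta j,\qquad Q=\delta\rho'-(\rho'/\rho)\,\delta\rho
\end{align}
are all continuous at $x=0$. In Appendix \ref{app} we show that each of the two waves satisfies
\begin{align}
\lambda\,(Q+4V\delta\Theta)=\left[4c(c-V)-2-2\rho\right]\delta j ,
\label{identity}
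\end{align}
and that $\delta j(0)\neq0$ unless its amplitude vanishes. Continuity thus requires $c(c-V)=c^*(c^*-V)$, that is, $c^*=V-c$. But if $c$ and $V-c$ both solve \eq{quartic}, subtracting the two equations gives $V(2c-V)=0$. This is impossible for $V\neq0$ and nonreal $c$.

Both amplitudes therefore vanish. Continuity of the density then forces the displacement to vanish too, since $\rho'$ has a nonzero jump. This proves the statement. In particular, the ground-state polaron has no undamped localized mode in which the impurity moves.

\section{Lifetime at finite amplitude\label{sec:lifetime}}

\subsection{Emission of the second harmonic}

On the line (\ref{line}), radiation first appears at second order in $\varepsilon$. A mode of negative energy grows algebraically when its second harmonic radiates \cite{KPS}. Here the rate can be evaluated in closed form.

For $x\neq X$, the equations to quadratic order are
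\begin{align}
\partial_tu=L_-w+2Tuw,\qquad-\partial_tw=L_+u+T(3u^2+w^2),
\end{align}
with $T=\tanh x$, $L_-=-\frac12\partial_x^2+T^2-1$, and $L_+=L_-+2T^2$. The second-order field is odd in $x$. By parity, the derivative jump and Newton's law hold at this order with no correction to $X$. Continuity of $\psi$ at the displaced impurity requires
\begin{align}
\psi^{(2)}(0^+)=-X\,\partial_x\psi^{(1)}(0^+).
\label{bc2}
\end{align}
The static part of $\psi^{(2)}$ is real, because $uw$ and $Xw$ average to zero. It exists and decays, since the only zero mode of $L_+$ does not vanish at the origin.

We write the oscillating part as $u^{(2)}=\frac12\varepsilon^2\Re(U_2e^{2i\omega t})$, and likewise for $w^{(2)}$. With $\lambda=i\omega$, for $x>0$,
\begin{align}
2\lambda U_2=L_-W_2+2TUW,\qquad-2\lambda W_2=L_+U_2+T(3U^2+W^2).
\end{align}
Here $U=-Ke^{-2sx}$, $K=q^2+Y^2$, and $W=2iqYe^{-2sx}$. A particular solution, suggested by the two-soliton formula \cite{ZS}, is
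\begin{align}
(U_2,W_2)=-f\,(U,W),\qquad f=(T+1/s)e^{-2sx}.
\end{align}
To check it, note that $f'=-(Y^2-q^2)e^{-2sx}$, $f''=-2TU$, $W'=2iqU$, and $U'=(4sq^2+2TK)e^{-2sx}$. The two equations reduce to $f'W'+TUW=-\lambda fU$ and $f'U'+T(2U^2+W^2)=\lambda fW$, which follow by substitution.

At $x=0^+$, \eq{bc2} demands $(U_2,W_2)=(-\omega^2/sC,\,i\omega/s)$, while the particular solution gives $(C/s,\,-i\omega/s)$. The difference must be supplied by the waves (\ref{waves}) of frequency $2\omega$. Define
\begin{align}
C_2=\sqrt{1+4\omega^2},\qquad k=\sqrt{2(C_2-1)},\qquad\Sigma=CC_2+1+2\omega^2 .
\end{align}
The decaying wave has the boundary values $(-C_2,2i\omega)$. The outgoing wave, proportional to $e^{-ikx}$, has $(C_2,2i\omega)$. Their coefficients $a_e$ and $a_r$ obey $a_e+a_r=1/s$ and $a_e-a_r=(1+2\omega^2)/sCC_2$. Using $C^2C_2^2-(1+2\omega^2)^2=\omega^2$, we obtain
\begin{align}
a_r=\frac{\omega^2}{2sCC_2\Sigma}.
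\end{align}
Far from the impurity, the outgoing wave (\ref{waves}) has $|U|^2+|W|^2=16\omega^2C_2/k^2$. In terms of the velocity amplitude $V_1=\varepsilon\omega/C$, the mean power emitted to both sides is
\begin{align}
\mathcal P=\frac{8\varepsilon^4a_r^2\omega^3C_2}{k}=\frac{2\eta^2\omega^3}{kC_2\Sigma^2}\,V_1^4 .
\end{align}

The energy of the mode follows from \eq{energy} at an instant when $\cos\omega t=0$. Then $u=X=0$, and the quadratic part of the energy is $\frac12\M V_1^2+\int dx\,w\,\partial_tu$. By $W'=2iqU$, the integrand is a total derivative on each half-line, and the integral equals $-\varepsilon^2\omega^2s$. Since $s^2C-1=q^2sR$,
\begin{align}
E_2=\varepsilon^2\omega^2\left(\frac1{sC}-s\right)=-Cq^2R\,V_1^2<0 .
\end{align}
The balance $\dot E_2=-\mathcal P$ gives, to leading order in the amplitude,
\begin{align}
\frac{dV_1^2}{dt}=\kappa V_1^4,\qquad
\kappa=\frac{8\omega\sqrt{1+\omega^2}}{k\,C_2\,\Sigma^2\sqrt{\eta^2+8}} .
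\label{kappa}
\end{align}
Thus $V_1^2(t)=V_1^2(0)/(1-t/\tau)$ as long as the amplitude is small, with the lifetime
\begin{align}
\tau=\frac{1}{\kappa V_1^2(0)} .
\label{tau}
\end{align}
Off the line, the time needed to leave the small-amplitude regime grows only as $\Gamma^{-1}\ln(1/V_1)$. For a detuning of order $V_1$, the powers at $\omega$ and $2\omega$ add, and $dV_1^2/dt=2\Gamma V_1^2+\kappa V_1^4$ with $\Gamma$ from \eq{Gamma}. The mass therefore has to be tuned only to a relative accuracy of order $V_1$. The coefficient $\kappa$ never vanishes, so further tuning along the line cannot improve the exponent in \eq{tau}. It tends to $1/3$ as $\eta\to1$ and to $\sqrt2/\eta^8$ for $\eta\gg1$.

As an example, take $\gamma=0.1$ and $M=8m$, as in Ref.~\cite{MP}. Equation (\ref{magic}) gives $\tilde G\approx-1.42$, which lies within the range of couplings used there. Then $\omega=\sqrt5/2$ and $\kappa\approx0.020$. For $V_1=0.05$, \eq{tau} yields $\tau\approx2\times10^4$, more than three thousand periods. For the same mass at $\tilde G=-0.8$, the growth time $1/\Gamma\approx47$ is less than two periods.

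\subsection{Anharmonic oscillations\label{sec:duffing}}

Near the end point $(\eta,\M)=(1,2)$ of the line, the motion is slow and anharmonic oscillations can be described as well. We use a formal expansion in time derivatives, with $V$, $\partial_t$, and $\eta-1$ of order $\zeta\ll1$, and with $\Delta=\M-4+2\eta$ of order $\zeta^2$.

On the stationary branch through the black soliton, \eq{jump} gives $T_0=-\eta V^2[1+(1+\eta^2)V^2+\dots]$. The depletion $N$, the phase drop $\theta$, and the momentum $P$ of this state \cite{MP} are
\begin{align}
N&=2(b-T_0)=2+(2\eta-1)V^2+\dots,\notag\\
\theta&=\pi-2\arcsin V-2\arctan(T_0/V)=\pi+2(\eta-1)V+O(V^3),\\
P&=\M V-NV+\theta=\pi+\Delta V+\tfrac23(1+2\eta^3)V^3+\dots\notag
\end{align}
For a time-dependent velocity, the part of the momentum linear in $V$ is known exactly from Sec.~\ref{sec:small}. It is $(\M-2\eta/H)V$, where
\begin{align}
\M-2\eta/H=\Delta-2(\eta-1)^2\lambda+\tfrac32\lambda^2+\dots,
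\label{expandH}
\end{align}
and the $\lambda^3$ term vanishes at the end point. By parity, the momentum therefore has the form $P(V)+a(V)\dot V+\frac32\ddot V$ with an even function $a$. It is conserved up to the recoil of the emitted sound, which is of higher order. We denote its value by $\pi+\tilde p$.

The function $a$ follows from the energy balance. Without it, $dE=V\,dP$ gives $E=\mathrm{const}-I$, where $I=\frac34\dot V^2+\frac12\Delta V^2+\frac12V^4-\tilde pV$. With it, $\dot I=-a\dot V^2$, and this must equal the emitted power. As in Ref.~\cite{SGK}, conservation of particles and continuity of the phase fix the outgoing density waves to be $(\dot N\pm\dot\theta)/2$. Their total power is $(\dot N^2+\dot\theta^2)/2=2[V^2+(\eta-1)^2]\dot V^2$. Keeping the leading conservative and the leading dissipative terms, we arrive at
\begin{align}
\tfrac32\ddot V-2\left[(\eta-1)^2+V^2\right]\dot V+\Delta V+2V^3=\tilde p .
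\label{duffing}
\end{align}

This equation provides two independent checks. Its linear antidamping, obtained here from the emitted sound, agrees with \eq{expandH}. Averaging the term $V^2\dot V$ over a harmonic oscillation gives $dV_1^2/dt=V_1^4/3$, which agrees with \eq{kappa} as $\eta\to1$. It also explains the location of the end point: at $\eta=1$ the phase drop does not depend on $V$ to first order, so slow oscillations emit no sound at that order.

Equation (\ref{duffing}) accounts qualitatively for several observations of Ref.~\cite{MP}. The amplitude grows while the energy decreases, and the oscillations are asymmetric when $\tilde p\neq0$. For $\Delta<0$, the potential in $I$ is a double well at $\tilde p=0$, and oscillations of sufficient amplitude encircle both wells. This offers an explanation of the oscillations seen at $(\tilde G,M)=(-0.6,8m)$ and $(-0.8,7m)$, where $\Delta\approx-0.19$ and $-0.14$.

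\section{Conclusions\label{sec:conclusions}}

We have obtained the exact spectrum of small oscillations of an attractive impurity at the node of a black soliton. Oscillations exist above the mass (\ref{threshold}), and \eq{char} gives their frequency and growth rate. Under the condition (\ref{magic}) they emit no sound at linear order. No other stationary state of the model supports such a motion of the impurity. The remaining second-harmonic emission gives the lifetime (\ref{tau}), which diverges as the inverse square of the amplitude.

Our results are restricted to the mean-field theory at zero temperature, and those of Sec.~\ref{sec:lifetime} are asymptotic expansions for which we have not derived error bounds. We have not described how a fast impurity first captures the depletion, or the final escape of the two solitons. The quench of Sec.~\ref{sec:bic} avoids the capture stage. It requires a dark soliton, an impurity placed near its node, and a coupling tuned to \eq{magic}. How quantum and thermal fluctuations limit the lifetime at this coupling remains open.

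\appendix

\section{Properties of the linear waves\label{app}}

Let $\phi_\pm=(Y\mp id)e^{-sx}$ and $h=\phi_+\phi_-$. The waves (\ref{waves}) are $A=U+iW=-\phi_+^2$ and $B=U-iW=-\phi_-^2$. From $T'=1-V^2-T^2$ and \eq{disp} one finds
\begin{align}
\phi_+'=ic\,\phi_+-\psi\phi_-,\qquad\phi_-'=-ic\,\phi_--\psi^*\phi_+ .
\label{lax}
\end{align}
Consequently,
\begin{align}
A'=2icA+2\psi h,\qquad B'=-2icB+2\psi^*h,\qquad h'=\psi^*A+\psi B=\delta\rho .
\label{first}
\end{align}
The linearized equation in the moving frame is
\begin{align}
i\lambda A=-\tfrac12A''+iVA'+(2\rho-1)A+\psi^2B,
\end{align}
together with its partner, obtained by $i\to-i$, $\psi\leftrightarrow\psi^*$, and $A\leftrightarrow B$. By \eq{first}, the right-hand side equals $-idA'-S(h+A)$. Inserting $\phi_+'=Se^{-sx}-s\phi_+$ and $h+A=2id\phi_+e^{-sx}$ turns it into $2isdA=i\lambda A$, as required. The partner equation follows in the same way.

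We next derive \eq{identity}. For a decaying wave, the continuity equation and $\delta\rho=h'$ give $\delta j=-\lambda h$. The phase perturbation is $\delta\Theta=\Pi/\rho$, where $2i\Pi=\psi^*A-\psi B$. Evaluating $\phi_+'\phi_--\phi_-'\phi_+$ once from \eq{lax} and once directly, we get $ch-\Pi=dSe^{-2sx}$. Together with $A+B=4d^2e^{-2sx}-2h$, this gives the first of the relations
\begin{align}
S(A+B)&=4d(ch-\Pi)-2Sh,\notag\\
\rho(A+B)&=T\delta\rho-2V\Pi,\\
\delta\rho'&=S(A+B)-4c\Pi+4\rho h .\notag
\end{align}
The second follows from the definitions of $\delta\rho$ and $\Pi$, and the third from \eq{first}. Since $\rho'=2TS$,
\begin{align}
Q=-S(A+B)-4c\Pi+4\rho h-\frac{4VS}{\rho}\Pi=(2+2\rho-4cd)h-4V\delta\Theta,
\end{align}
which is \eq{identity}.

Finally, suppose that $h$ vanishes at the impurity. Then $s=-T\pm id$ there, and \eq{disp} gives $d=S(V\pm iT)/2\rho$. It follows that $\Re\lambda=2\Re(sd)=-TSV/\rho^2$. By \eq{jump}, this equals $\eta V/\rho(0)$ on the right of the impurity and $-\eta V/\rho(0)$ on the left. Hence $\delta j(0)\neq0$ for each nonzero decaying wave when $V\neq0$ and $\lambda=i\omega\neq0$.

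\end{document}
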